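\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\D{\mathcal D}
\newcommand\B{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\E{\mathcal E}
\newcommand\G{\mathcal G}
\newcommand\OO{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainone}{Theorem 1.1}
\newtheorem*{maintwo}{Theorem 1.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}{Open Problem}

\begin{document}

\title[Mapping Schemes Realizable by Obstructed Thurston Maps]{Mapping Schemes Realizable by\\ Obstructed Thurston Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2010, Kelsey gave four conditions under which a polynomial mapping scheme is realized by an obstructed topological polynomial. The polynomial and the bicritical schemes with obstructed realizations have since been classified. We prove that Kelsey's theorem holds for every mapping scheme that is realized by a Thurston map, with no restriction on the degree or the branching. We also give a numerical condition, with a sharp bound, under which prescribed periodic points are enclosed by a Levy cycle. The proof rearranges the monodromy of a given branched cover, and so avoids the Hurwitz existence problem.
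\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Since the work of Fatou and Julia, the orbits of the critical points have been the main key to the dynamics of a rational map. In the 1980s, Thurston showed that when these orbits are finite, the study of the map becomes a problem in topology. Apart from a well understood family of exceptions, a post-critically finite branched cover of the sphere is equivalent to a rational map exactly when it has no obstructing multicurve \cite{DH}. Such curves are hard to find, so one would like to know how much can be read off from the \emph{mapping scheme} (or portrait) of the map, the finite graph that records the critical orbits and their local degrees.

The first answers concerned polynomials. Call a periodic orbit in the scheme a \emph{period}, and call it an \emph{attractor} if it contains a critical point. By the Berstein--Levy Theorem, a topological polynomial whose periods are all attractors is unobstructed \cite{Lev}. Kelsey used self-similar groups to prove a partial converse: under any of four conditions on the non-attractor periods, a polynomial scheme has an obstructed realization \cite[Theorem 1.1]{Kel}. Floyd, Kim, Koch, Parry and Saenz then determined exactly which polynomial schemes have one \cite{FKKPS}. Recently, Saenz and Samji did the same for schemes with two critical points \cite{SS}.

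In all of this work the scheme has a critical point of full degree. A theorem of Thom then says that the branching can be assembled at will. Without such a point, even the existence of a cover with given branching is a case of the Hurwitz existence problem. We show that once a scheme has some realization, this difficulty can be circumvented. Our main result removes the polynomial hypothesis from Kelsey's theorem.

\begin{theorem}
\label{thm:main}
Let $S$ be a mapping scheme that is realized by some Thurston map. Suppose that $S$ has
\begin{enumerate}
\item a non-attractor period of length at least two containing at most one critical value,
\item two non-attractor periods that together contain at most one critical value,
\item two non-attractor periods of length at least two, or
\item four non-attractor periods, or three that are not all of length one.
\end{enumerate}
Then $S$ is realized by a Thurston map that has a degenerate Levy cycle, and so is not equivalent to any rational map.
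\end{theorem}

Kelsey's conditions are the same, except that he allows no critical value in (1) and (2) and requires four periods in (4). Two non-attractor periods do not suffice in general (Example \ref{ex:two}).

Behind Theorem \ref{thm:main} lies a more precise statement. The \emph{weight} $w(\Omega)$ of a set $\Omega$ of post-critical points is the number of critical points that map into $\Omega$, counted with multiplicity.

\begin{theorem}
\label{thm:light}
Let $S$ be a mapping scheme of degree $d$ that is realized by some Thurston map. Let $\Omega_0,\dots,\Omega_{n-1}$ be disjoint sets of points on non-attractor periods, each with at least two elements, that are permuted cyclically by $S$. If $w(\Omega_i)\le d-2$ for all $i$, then $S$ is realized by a Thurston map with a degenerate Levy cycle whose disks meet the post-critical set in $\Omega_0,\dots,\Omega_{n-1}$.
\end{theorem}

For every $d\ge3$, the bound $d-2$ cannot be raised. For polynomial schemes the hypothesis is also necessary for the existence of an obstructed realization, so Theorem \ref{thm:light} contains the existence half of the classification in \cite{FKKPS}.

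Both theorems come from a statement about branched covers that involves no dynamics (Theorem \ref{thm:pin}). We split all but three branch points of a given cover into simple ones. We then let a single cycle of the monodromy absorb the simple branch points one at a time, and use Thom's theorem to rebuild the original branching inside that cycle. Splitting and merging branch points are familiar operations in the Hurwitz problem; see \cite{EKS, PP}, and \cite{LSXYZ} for a recent reduction to three branch points. The new point here is the control on the merging given in Section \ref{sec:condense}. The passage from a cover to a Thurston map follows the constructions of \cite{FKKPS, SS}.

We do not classify all mapping schemes with obstructed realizations. Section \ref{sec:other} gives a second sharp criterion, which applies to hyperbolic schemes, and Section \ref{sec:open} describes what remains.

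\section{Thurston maps and Levy cycles}
\label{sec:thurston}

Let $f:S^2\to S^2$ be an orientation-preserving branched cover of degree $d\ge2$, with critical set $C_f$ and post-critical set $P_f=\bigcup_{k\ge1}f^{\circ k}(C_f)$. We call $f$ a \emph{Thurston map} if $P_f$ is finite, and a \emph{topological polynomial} if moreover it has a fixed point $\infty$ of local degree $d$. Thurston maps $f$ and $g$ are \emph{equivalent} if $\phi_0f=g\phi_1$ for orientation-preserving homeomorphisms $\phi_0,\phi_1:(S^2,P_f)\to(S^2,P_g)$ that are isotopic relative to $P_f$. We call $f$ \emph{obstructed} if it is not equivalent to a rational map.

A \emph{multicurve} is a set of disjoint, pairwise non-homotopic simple closed curves in $S^2\setminus P_f$, each with at least two points of $P_f$ on either side.

\begin{definition}
A multicurve $\{\gamma_0,\dots,\gamma_{n-1}\}$, indexed mod $n$, is a \emph{Levy cycle} if each $f^{-1}(\gamma_{i+1})$ has a component that is homotopic to $\gamma_i$ and maps with degree one. It is \emph{degenerate} if the $\gamma_i$ bound disjoint closed disks $D_i$ such that each $f^{-1}(D_{i+1})$ has a component that is isotopic to $D_i$ relative to $P_f$ and maps homeomorphically.
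\end{definition}

We do not require a Levy cycle to be stable under pullback. The following fact is standard.

\begin{lemma}
\label{lem:levy}
A Thurston map with a Levy cycle is obstructed.
\end{lemma}

\begin{proof}
Equivalence preserves Levy cycles, so suppose that $f$ is rational. Since $\#P_f\ge4$, the set $f^{-1}(P_f)$ has $d\,\#P_f-2d+2>\#P_f$ points. Hence the inclusion of $S^2\setminus f^{-1}(P_f)$ in $S^2\setminus P_f$ strictly contracts hyperbolic metrics, while $f$ is a local isometry between the same two surfaces. The geodesic in the class of $\gamma_i$ is then shorter than the one in the class of $\gamma_{i+1}$ for every $i$, which is absurd.
\end{proof}

For polynomials there is a converse.

\begin{theorem}[\cite{Lev, BFH}]
\label{thm:levy}
An obstructed topological polynomial has a Levy cycle.
\end{theorem}

\section{Mapping schemes}
\label{sec:schemes}

\begin{definition}
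A \emph{mapping scheme} $S=S(C,P,\alpha,\nu)$ of degree $d\ge2$ consists of a finite set $Z=C\cup P$ and maps $\alpha:Z\to P$ and $\nu:Z\to\{1,2,\dots\}$ such that $C=\{z:\nu(z)\ge2\}$, $P=\bigcup_{k\ge1}\alpha^{\circ k}(C)$, and
\[
\sum_{z\in Z}(\nu(z)-1)=2d-2,\qquad \sum_{\alpha(z)=y}\nu(z)\le d\quad\text{for all }y\in P.
\]
A Thurston map $f$ \emph{realizes} $S$ if some bijection $Z\to C_f\cup P_f$ carries $\alpha$ to $f$ and $\nu$ to the local degree. The scheme is \emph{polynomial} if some fixed point of $\alpha$ has $\nu=d$.
\end{definition}

A \emph{period} is a cycle of $\alpha$, and it is an \emph{attractor} if it meets $C$. The points of $\alpha(C)$ are the \emph{critical values}. For $\Omega\subset P$ put
\[
w(\Omega)=\sum_{\alpha(z)\in\Omega}(\nu(z)-1).
\]
Thus $w(P)=2d-2$, and a single point has weight at most $d-1$. A point on a non-attractor period has a preimage with $\nu=1$, so its weight is at most $d-2$.

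\begin{definition}
A \emph{cyclic system} is a family $\Omega_0,\dots,\Omega_{n-1}$, with $n\ge1$, of disjoint sets of points on non-attractor periods such that $\#\Omega_i\ge2$ and $\alpha(\Omega_i)=\Omega_{i+1}$ for all $i$ mod $n$. It is \emph{light} if $w(\Omega_i)\le d-2$ for all $i$.
\end{definition}

If $D_0,\dots,D_{n-1}$ are the disks of a degenerate Levy cycle, then $f$ maps $D_i\cap P_f$ into $D_{i+1}\cap P_f$ injectively and with local degree one. Going around the cycle shows that these maps are bijections. So the sets $D_i\cap P_f$ form a cyclic system.

\section{Constellations}
\label{sec:const}

In this section we translate the problem into one about permutations; see \cite{LZ} for background. Permutations act on $X=\{1,\dots,d\}$, and in a product the right-hand factor acts first. We regard fixed points as cycles, and we often identify a cycle with its underlying set.

For a partition $\lambda$ of $d$, let $\#\lambda$ be its number of parts, let $w(\lambda)=d-\#\lambda$ be its \emph{weight}, and let $m(\lambda)$ be the sum of its parts greater than $1$. A permutation of type $\lambda$ moves $m(\lambda)$ points, and
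\begin{equation}
\label{eq:support}
m(\lambda)\le 2w(\lambda).
\end{equation}
The weight of a permutation is that of its type, and the weight of a family of partitions is the sum of the weights of its members. A partition of weight $0$ is \emph{trivial}. We write $T$ for the type of a transposition.

\begin{definition}
A \emph{datum} is a finite indexed family of partitions of $d$ of weight $2d-2$. A \emph{constellation} is a tuple of permutations that has product $1$ and generates a transitive group. It \emph{realizes} a datum if its entries are matched with the members of the datum, in some order, and have those types. It \emph{pins} a subfamily if the corresponding entries are consecutive and have a common fixed point.
\end{definition}

We use two ways of changing a constellation.

\emph{Sliding.} Adjacent entries $(g,h)$ may be replaced by $(ghg^{-1},g)$ or by $(h,h^{-1}gh)$. So we can \emph{slide} an entry, unchanged, to any position, at the cost of conjugating the entries that it passes. In particular a realizable datum is realizable in any order. Sliding an entry past the whole of a pinned subfamily keeps that subfamily pinned.

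\emph{Splitting and merging.} Suppose that $g=g_1\cdots g_k$ and $w(g)=\sum w(g_i)$. Then the orbits of $\langle g_1,\dots,g_k\rangle$ are the cycles of $g$. To see this, write each $g_i$ as a product of $w(g_i)$ transpositions. Multiplication by a transposition joins two cycles or cuts one in two, and here every factor must join. Hence we may replace the entry $g$ by $g_1,\dots,g_k$, or the reverse. For example, we may cut a cycle of $g$ into $k$ cycles of prescribed lengths if we insert $k-1$ suitable transpositions next to it.

We need two classical existence theorems.

\begin{theorem}[Thom \cite{Thom}; {\cite[Proposition 5.2]{EKS}}]
\label{thm:thom}
Let $\kappa_1,\dots,\kappa_k$ be partitions of $p$ of total weight $p-1$. Then every $p$-cycle is a product $g_1\cdots g_k$ with $g_i$ of type $\kappa_i$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 5.3]{EKS}}]
\label{thm:eks}
Let $\kappa_1,\dots,\kappa_k$ be partitions of $q\ge2$ of total weight $q$. Unless the non-trivial ones are exactly two copies of $(2,\dots,2)$, there are permutations of these types that generate a transitive group and have product of type $(q-1,1)$.
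\end{theorem}

Now let $S$ be a mapping scheme. For $y\in P$, let $\lambda_y$ consist of the numbers $\nu(z)$ with $\alpha(z)=y$, completed by $1$'s to a partition of $d$. Then $\D(S)=(\lambda_y)_{y\in P}$ is a datum, and the two uses of the word weight agree. We identify subsets of $P$ with subfamilies of $\D(S)$. If $S$ is realizable, then so is $\D(S)$, by monodromy.

Conversely, take a constellation that realizes $\D(S)$, and place $P$ in the sphere. By the Riemann existence theorem, the constellation is the monodromy of a branched cover $F:S^2\to S^2$ with local degrees $\lambda_y$ over $y\in P$ and no other branching. Disjoint pinned subsets of $P$ are cut out by disjoint closed disks. The components of the preimage of such a disk correspond to the orbits of the pinned entries, so one of them maps homeomorphically.

A \emph{marking} is an injection $j:Z\to S^2$ such that $F(j(z))=\alpha(z)$ and $F$ has local degree $\nu(z)$ at $j(z)$. Markings exist by the definition of $\lambda_y$, and we may permute points of equal local degree in each fiber freely. If $\phi$ is an orientation-preserving homeomorphism that agrees with $j$ on $P$, then $F\circ\phi$ is a Thurston map that realizes $S$. In particular, $S$ is realizable if and only if $\D(S)$ is.

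\begin{lemma}
\label{lem:criterion}
Let $\Omega_0,\dots,\Omega_{n-1}$ be a cyclic system such that $\#(P\setminus\Omega_i)\ge2$ for all $i$, and $P\ne\Omega_i\cup\Omega_k$ for $i\ne k$. If some constellation realizes $\D(S)$ and pins every $\Omega_i$, then $S$ is realized by a Thurston map with a degenerate Levy cycle whose disks meet $P$ in the sets $\Omega_i$.
\end{lemma}

\begin{proof}
Take $F$ as above, disjoint disks $D_i$ with $D_i\cap P=\Omega_i$, and components $D_i'$ of $F^{-1}(D_i)$ that map homeomorphically. Choose a marking that sends each $z\in\Omega_i$ to the point of $D_{i+1}'$ over $\alpha(z)$. These are all the points of $F^{-1}(P)$ in $D_{i+1}'$, so $D_{i+1}'\cap j(P)=j(\Omega_i)$. We can therefore choose $\phi$ with $\phi(D_i)=D_{i+1}'$ for all $i$. Then $F\circ\phi$ maps $D_i$ homeomorphically onto $D_{i+1}$. The assumptions on $P$ say that the curves $\partial D_i$ form a multicurve.
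\end{proof}

\section{The totally ramified example}
\label{sec:total}

Before the general argument, we show where the number $d-2$ comes from. Suppose that $\nu(c)=d$ for some $c\in C$, as happens for polynomial and bicritical schemes. Such a scheme is realizable by Theorem \ref{thm:thom}.

\begin{proposition}
\label{prop:converse}
Let $f$ realize a scheme with a critical point of local degree $d$. Then the cyclic system of any degenerate Levy cycle of $f$ is light. If $f$ is a topological polynomial, then every Levy cycle of $f$ is degenerate.
\end{proposition}

\begin{proof}
Let $v=f(c)$. If a closed disk $D$ with $\partial D\cap P_f=\emptyset$ misses $v$, then the preimage of its complement is connected. So the components of $f^{-1}(D)$ are disks, and by the Riemann--Hurwitz formula there are $d-w(D\cap P_f)$ of them. A disk $D_i$ of a degenerate Levy cycle misses $v$, because $v$ has no non-critical preimage. One component of $f^{-1}(D_i)$ has degree one, so there are at least two components, and $w(D_i\cap P_f)\le d-2$.

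Now let $f$ be a topological polynomial, and let $D_i$ be the side of the Levy curve $\gamma_i$ that misses $\infty$. The given lift of $\gamma_{i+1}$ bounds a disk that misses $\infty$ and maps homeomorphically onto $D_{i+1}$, and this disk is isotopic to $D_i$. It follows that all the $D_i$ contain equally many points of $P_f$. If two were nested, their boundaries would be homotopic. So they are disjoint.
\end{proof}

Together with Theorems \ref{thm:light} and \ref{thm:levy}, this gives the following. The second sentence is a reformulation of the classification in \cite{FKKPS}.

\begin{corollary}
\label{cor:total}
A scheme with a critical point of local degree $d$ is realized by a map with a degenerate Levy cycle if and only if it has a light cyclic system. A polynomial scheme has an obstructed realization if and only if it has a light cyclic system.
\end{corollary}

For $d\ge3$, take the polynomial scheme whose finite post-critical points form a non-attractor period of length three, with critical points of local degrees $d-1$ and $2$ mapping to two different points of the period. The period is the only cyclic system, and its weight is $d-1$. No realization is obstructed, so the bound in Theorem \ref{thm:light} is sharp.

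\section{Condensing branch points}
\label{sec:condense}

Throughout this section we fix partitions $\lambda,\mu,\kappa$ of $d$ and an integer $s\ge0$. We assume that $\mu$ has a part equal to $1$, and that the datum $(\lambda,\mu,\kappa,T^s)$, with $s$ copies of $T$, is realizable. Put
\[
N=\min(s+1,\#\lambda).
\]
For a non-empty multiset $J$ of parts of $\lambda$, let $\Sigma J$ be its sum. Let $\lambda_J$ be the partition obtained from $\lambda$ by replacing these parts by the single part $\Sigma J$.

\begin{definition}
The multiset $J$ is \emph{attainable} if there is a constellation with the following properties.
\begin{enumerate}
\item It consists of entries $g,\sigma,h$ of types $\mu,\lambda_J,\kappa$, in this order, and of $s+1-\#J$ further transpositions in any positions.
\item Some cycle $A$ of $\sigma$, of length $\Sigma J$, contains a fixed point of $g$.
\end{enumerate}
\end{definition}

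Since $\mu$ has a part $1$, some $J$ with one element is attainable. The fixed point in (2) is what allows $A$ to grow. In this section, ``the transpositions'' are the entries other than $g,\sigma,h$.

\begin{lemma}
\label{lem:absorb}
If $J$ is attainable and $\#J<N$, then $J$ can be enlarged by one part of $\lambda$ to an attainable multiset.
\end{lemma}

\begin{proof}
There is at least one transposition, and $A\ne X$. Say that a transposition \emph{leaves} $A$ if exactly one of the two points that it moves lies in $A$. It suffices to reach a constellation that satisfies (1) and (2) and has a transposition $\tau$ leaving $A$. Indeed, we can then slide $\tau$ next to $\sigma$ and merge the two. This joins $A$ to another cycle $A'$. The entry $g$ is at worst conjugated by $\tau$, so it has a fixed point in $A\cup A'$.

We first arrange that some transposition moves a point of $A$. Suppose that $\tau$ moves none. Choose points $x_0,\dots,x_k$ and entries $u_1,\dots,u_k$, with $k$ minimal, such that $\tau$ moves $x_0$, $x_i=u_i(x_{i-1})$, and $x_k\in A$. By minimality, $\tau$ fixes $x_1,\dots,x_k$ and is not one of the entries $u_i$. Slide $\tau$ to the position just to the right of $u_1$. Some entries are conjugated by $\tau$. This does not disturb (2) or the relations $x_i=u_i(x_{i-1})$ for $i\ge2$, and $u_1$ still sends a point moved by $\tau$ to $x_1$. Now replace $(u_1,\tau)$ by $(u_1\tau u_1^{-1},u_1)$. The new transposition moves $x_1$, so $k$ has decreased. We repeat until the transposition moves a point of $A$.

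We may now assume that every transposition preserves $A$, and that one of them, $\tau$, exchanges two points of $A$. Sliding transpositions preserves these properties and (2), so we can make $g,\tau,\sigma$ consecutive. If $g$ preserved $A$, then so would $h$, because the product of all entries is $1$. This would contradict transitivity. So $g$ sends some point of $A$ out of $A$, and by (2) it sends another into $A$.

The permutation $\tau\sigma$ cuts $A$ into two cycles $A_1$ and $A_2$. By the preceding paragraph, we can choose $u\in A_1$ and $v\in A_2$ so that exactly one of $g(u),g(v)$ lies in $A$. Put $\tau'=(u\ v)$ and $\sigma'=\tau'\tau\sigma$. Then $\tau'\sigma'=\tau\sigma$, and the cycles of $\sigma'$ and $\sigma$ are the same as sets. So replacing $(\tau,\sigma)$ by $(\tau',\sigma')$ gives a constellation that satisfies (1) and (2). Finally, replace $(g,\tau')$ by $(g\tau'g^{-1},g)$. The transposition $g\tau'g^{-1}$ leaves $A$.
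\end{proof}

The lemma does not let us choose which cycle is absorbed. For our purposes the danger is that $A$ absorbs too many fixed points and stays short. The next lemma rules this out.

\begin{lemma}
\label{lem:long}
There is an attainable $J$ with $\#J=N$ such that either $J$ contains all parts of $\lambda$ greater than $1$, or the number of $1$'s in $J$ is at most the largest part in $J$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:absorb}, every attainable multiset extends to an attainable one with $N$ elements. Among the latter choose $J$ so that its largest part $L$ is maximal and, subject to this, $\Sigma J$ is maximal. Let $e$ be the number of $1$'s in $J$. Suppose that $e>L$ and that some part greater than $1$ lies outside $J$. Then $N=s+1$, so the constellation for $J$ is a triple $(g,\sigma,h)$. Let $x\in A$ be fixed by $g$.

Suppose first that a part $\ell$ outside $J$ satisfies $2\le\ell\le e$. Cut the corresponding cycle of $\sigma$ into fixed points, inserting $\ell-1$ transpositions. The result shows that the multiset obtained from $J$ by exchanging $\ell$ of its $1$'s for the part $\ell$ is attainable. This multiset has the same sum as $J$, a largest part at least $L$, and fewer than $N$ elements. Extending it contradicts the choice of $J$.

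So every cycle of $\sigma$ other than $A$ has length $1$ or length greater than $e$. Let $Y$ be the union of the cycles of $g$ that meet $A$. If $\sigma$ fixed every point of $Y\setminus A$, then $Y$ would be invariant under $g$ and $\sigma$, and hence equal to $X$. But $\sigma$ moves some point outside $A$. Therefore some cycle of $g$ contains both a point $y\in A$ and a point $z$ of a cycle $A'\ne A$ of $\sigma$ with $\#A'>e$. Note that $y\ne x$.

Put $\tau=(x\ y)$. Splitting $\sigma=\tau\cdot\tau\sigma$ and merging $g$ with $\tau$ gives the constellation $(g\tau,\tau\sigma,h)$. In $g\tau$ the point $x$ has been inserted into the cycle of $g$ through $y$ and $z$. Remove $z$ from this cycle; that is, split $g\tau=g'\tau'$, where $\tau'$ is a transposition and $g'$ has type $\mu$ and fixes $z$.

In $\tau\sigma$ the set $A$ consists of two cycles. Since $e>L$, every integer between $0$ and $\Sigma J$ is a sum of parts in $J$. We can therefore cut these two cycles into cycles whose lengths are the parts in $J$, inserting $\#J-2=s-1$ transpositions. We now have entries of types $\mu,\lambda,\kappa$ and $s$ transpositions, and the cycle $A'$ contains the fixed point $z$ of $g'$. So the multiset $\{\#A'\}$ is attainable. Since $\#A'>L$, extending it again contradicts the choice of $J$.
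\end{proof}

\begin{proposition}
\label{prop:condense}
Let $0\le R<N$. There is a multiset $J$ of $R+1$ parts of $\lambda$ such that:
\begin{enumerate}
\item[(a)] the datum $(\lambda_J,\mu,\kappa,T^{s-R})$ is realizable;
\item[(b)] $\Sigma J\ge\min(2R,m(\lambda))$;
\item[(c)] if $R+1<N$ and $\lambda$ has a part $1$, then some part $1$ lies outside $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J^*$ be given by Lemma \ref{lem:long}, with largest part $L$, and let $J$ consist of its $R+1$ largest parts. Cutting the remaining parts off the cycle $A$ proves (a). For (c), either $J^*$ contains no $1$, or a $1$ is among the parts that we discard.

For (b) we may assume $R\ge1$. If $J$ contains no $1$, then $\Sigma J\ge2R+2$. Otherwise $J$ contains all parts of $J^*$ greater than $1$. If these are all the parts of $\lambda$ greater than $1$, then $\Sigma J\ge m(\lambda)$. If not, then $J^*$ has at most $L$ parts equal to $1$, so $L\ge2$ because $\#J^*\ge2$. If $J$ has $k\le L$ parts equal to $1$, we get $\Sigma J\ge L+k+2(R-k)\ge2R$.
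\end{proof}

Inequality (b) is what we need in order to recover a whole family of partitions from $\lambda_J$. Let $\G$ be any family of partitions of $d$ with $w(\G)\le d-1$. A \emph{core} of $\G$ is a member $\lambda$ with $m(\lambda)$ maximal. Having chosen one, put $R(\G)=w(\G)-w(\lambda)$. Then $R(\G)<\#\lambda$, and $R(\G)+1<\#\lambda$ if $w(\G)\le d-2$.

\begin{lemma}
\label{lem:rebuild}
Let $\lambda$ be a core of $\G$, and let $J$ consist of $R+1$ parts of $\lambda$, where $R=R(\G)$ and $\Sigma J\ge\min(2R,m(\lambda))$. Let $\sigma$ have type $\lambda_J$, and let $A$ be a cycle of $\sigma$ of length $\Sigma J$. Then $\sigma$ splits as $b_1\cdots b_k$, where the types of the $b_i$ are the members of $\G$, the factor $b_1$ has type $\lambda$ and has cycle lengths $J$ on $A$, and $b_2,\dots,b_k$ fix every point outside $A$.
\end{lemma}

\begin{proof}
Put $p=\Sigma J$. By \eqref{eq:support} and the choice of core, every other member $\eta$ of $\G$ has $m(\eta)\le\min(2R,m(\lambda))\le p$. So deleting $1$'s turns $\eta$ into a partition of $p$. Together with $J$, these partitions have weight $R+(p-R-1)=p-1$. Factor the cycle $A$ by Theorem \ref{thm:thom}, and let $b_1$ agree with $\sigma$ outside $A$.
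\end{proof}

Conjugating all the $b_i$ by a power of the cycle $A$ gives another such splitting. We call this \emph{rotating}. It carries any chosen point of $A$ to any other.

\section{Proof of the main result}
\label{sec:proof}

We can now prove the statement about covers on which the paper rests.

\begin{theorem}
\label{thm:pin}
Let $\D$ be a realizable datum of degree $d$, and let $\B_1,\dots,\B_n$ be disjoint subfamilies. Suppose that $w(\B_i)\le d-2$ for all $i$, and that every member of every $\B_i$ has a part $1$. Then some constellation realizes $\D$ and pins all the $\B_i$.
\end{theorem}

\begin{proof}
Identity entries can be inserted anywhere, so we discard the trivial partitions. Call $\B_i$ \emph{large} if it has at least two members and $w(\B_i)\ge d/2$. If $\B_i$ is not large, then by \eqref{eq:support} its entries have a common fixed point in every constellation. We can make them consecutive by sliding, without unpinning the other subfamilies. So it suffices to pin the large subfamilies. We use induction on their number.

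Let $\B$ be a large one, and let $\OO=\D\setminus\B$. Then $d\le w(\OO)\le 3d/2-2$. We claim that $\OO$ is the disjoint union of families $\CC$ and $\E$, each of weight at most $d-1$. Put $t=w(\OO)-d+1$, so that $1\le t\le d/2-1$. We need a subfamily $\E$ with $t\le w(\E)\le d-1$. If some member has weight at least $t$, take it alone. Otherwise add members one at a time until the weight first reaches $t$; it is then at most $2t-2$. This proves the claim. Both $\CC$ and $\E$ are non-empty, since $w(\OO)\ge d$.

\smallskip
\emph{Case 1: at most one member of $\D$ has no part $1$.}
Choose cores $\lambda_\B,\lambda_\CC,\lambda_\E$ of the three families. We may assume that $\lambda_\CC$ has a part $1$. Splitting all other entries of a constellation into transpositions shows that $(\lambda_\B,\lambda_\CC,\lambda_\E,T^s)$ is realizable, where $s=R(\B)+R(\CC)+R(\E)$. Apply Proposition \ref{prop:condense} with $\lambda=\lambda_\B$, $\mu=\lambda_\CC$ and $R=R(\B)\ge1$, and put $\beta=(\lambda_\B)_J$.

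Suppose that $s>R(\B)$. Since $w(\B)\le d-2$, part (c) applies, and $\beta$ has a part $1$. We can therefore apply the proposition twice more with $\mu=\beta$: first to $\lambda_\CC$ with $R=R(\CC)$, and then to $\lambda_\E$ with $R=R(\E)$. This uses up all the transpositions. Rebuilding $\CC$ and $\E$ by Lemma \ref{lem:rebuild} shows that the datum $\OO\cup\{\beta\}$ is realizable. By induction, it has a constellation that pins all the $\B_i$ other than $\B$. Split the entry of type $\beta$ by Lemma \ref{lem:rebuild}. That entry has a fixed point outside $A$, and all the factors fix it. So $\B$ is pinned as well.

Suppose instead that $s=R(\B)$. Then $\OO$ has just two members. As $w(\OO)\ge d$, no other $\B_i$ is large. We have a constellation $(g,\sigma,h)$ with $\sigma$ of type $\beta$, and we split $\sigma=b_1\cdots b_k$ by Lemma \ref{lem:rebuild}. If $b_1$ has a fixed point outside $A$, then $\B$ is pinned. Otherwise $b_1$ has a fixed point in $A$. We have $A\ne X$ because $w(\B)\le d-2$, so by transitivity there is $u\in A$ with $g(u)\notin A$. Rotate so that $b_1$ fixes $u$. Two slides replace $(g,b_1)$ by $(g',gb_1g^{-1})$, with $g'$ conjugate to $g$. The point $g(u)$ is fixed by $gb_1g^{-1}$ and by $b_2,\dots,b_k$, so $\B$ is pinned.

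\smallskip
\emph{Case 2: two members $\lambda,\lambda'$ of $\D$ have no part $1$.}
Both belong to $\OO$ and have weight at least $d/2$. Hence no other $\B_i$ is large, and we may assume that $\lambda\in\CC$ and $\lambda'\in\E$.

Let $\mu$ be a member of $\B$ of largest weight. We add the other members of $\B$ to $\CC$ or $\E$ one at a time, keeping both weights at most $d-1$. This is possible: just before we add a member of weight $r\le w(\mu)$, the two families have total weight at most $2d-2-r-w(\mu)\le2(d-1-r)$, so one of them has room. Now $\D$ is the disjoint union of $\{\mu\}$ and the enlarged families $\CC$ and $\E$. These have cores $\lambda$ and $\lambda'$, because $m(\lambda)=m(\lambda')=d$.

Split all entries other than those for $\mu,\lambda,\lambda'$ into transpositions. Apply Proposition \ref{prop:condense} to $\lambda$ with $R=R(\CC)$, and then to $\lambda'$ with $R=R(\E)$, both times with the partition $\mu$. We obtain a constellation $(b,\sigma,\sigma')$ of types $\mu,\lambda_J,\lambda'_{J'}$. Let $x$ be a fixed point of $b$.

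Split $\sigma=b_1\cdots b_k$ by Lemma \ref{lem:rebuild}. The factors $b_2,\dots,b_k$ together move at most $2R(\CC)$ points, all in $A$. On the other hand $\#A\ge2R(\CC)+2$, since $\lambda$ has no part $1$. So after rotating if necessary, $b_2,\dots,b_k$ all fix $x$. Treat $\sigma'$ in the same way. Now every entry that belongs to $\B$ fixes $x$. We make these entries consecutive by moves that conjugate only entries outside $\B$. This pins $\B$.
\end{proof}

We restate Theorem \ref{thm:light} in the language of Section \ref{sec:schemes}.

\begin{maintwo}
Every light cyclic system of a realizable mapping scheme is the cyclic system of a degenerate Levy cycle in some realization.
\end{maintwo}

\begin{proof}
If $y$ lies on a non-attractor period, then $\lambda_y$ has a part $1$. So Theorem \ref{thm:pin} gives a constellation that pins every $\Omega_i$. Since $w(P\setminus\Omega_i)\ge d$, the set $P\setminus\Omega_i$ has at least two points. Since $2(d-2)<w(P)$, no two of the $\Omega_i$ cover $P$. Lemma \ref{lem:criterion} now applies.
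\end{proof}

For Theorem \ref{thm:main} we must also treat one case just above the bound.

\begin{proposition}
\label{prop:border}
Let a datum be the disjoint union of families $\B_1$ and $\B_2$ of weight $d-1$, and suppose that every member has a part $1$. Then some constellation realizes the datum and pins $\B_1$ or $\B_2$.
\end{proposition}

\begin{proof}
Discard the trivial members, and note that $d\ge3$. Call $\B_i$ \emph{special} if it consists of two copies of $(2,\dots,2,1)$. If both families are special, put
\[
a=(2\ 3)(4\ 5)\cdots(d-1\ \ d),\qquad c=(1\ 2)(3\ 4)\cdots(d-2\ \ d-1).
\]
The constellation $(a,a,c,c)$ pins both.

Otherwise we may assume that $\B_2$ is not special. Let $\pi$ fix $1$ and $2$ and permute the other points cyclically. Delete one part $1$ from each member of $\B_2$ and apply Theorem \ref{thm:eks} with $q=d-1$. We get permutations with the types in $\B_2$ that fix $2$, act transitively on $X\setminus\{2\}$, and have product $\pi^{-1}$.

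If $\B_1$ is not special, we find in the same way permutations with the types in $\B_1$ that fix $1$, act transitively on $X\setminus\{1\}$, and have product $\pi$. If $\B_1$ is special, we use Theorem \ref{thm:thom} to write the restriction of $\pi$ to $X\setminus\{1,2\}$ as a product of two permutations of type $(2,\dots,2,1)$, and we let both of them exchange $1$ and $2$. In either case some permutation for $\B_1$ moves $2$. So the two lists together form a constellation, and it pins $\B_2$.
\end{proof}

\begin{mainone}
Let $S$ be a realizable mapping scheme that has
\begin{enumerate}
\item a non-attractor period of length at least two containing at most one critical value,
\item two non-attractor periods that together contain at most one critical value,
\item two non-attractor periods of length at least two, or
\item four non-attractor periods, or three that are not all of length one.
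\end{enumerate}
Then $S$ is realized by an obstructed Thurston map with a degenerate Levy cycle.
\end{mainone}

\begin{proof}
By Lemma \ref{lem:levy}, we need only produce the Levy cycle. In cases (1) and (2), let $\Omega$ be the given period or the union of the given periods. It contains at most one critical value, so $w(\Omega)\le d-2$. Apply Theorem \ref{thm:light} with $n=1$.

In cases (3) and (4), there are disjoint unions $\Omega$ and $\Omega'$ of non-attractor periods, each with at least two points. If one of them has weight at most $d-2$, apply Theorem \ref{thm:light} to it. Otherwise both have weight exactly $d-1$, and all other members of $\D(S)$ are trivial. By Proposition \ref{prop:border}, some constellation pins one of the two sets. Its complement contains the other, so Lemma \ref{lem:criterion} applies with $n=1$.
\end{proof}

For a polynomial scheme with $\#P\ge4$, two non-attractor periods always give an obstructed realization \cite{FKKPS}. This fails for general schemes, even when one of the periods is long.

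\begin{example}
\label{ex:two}
Let $d=4$ and $P=\{a,b,t,x\}$, with non-attractor periods $a\mapsto b\mapsto t\mapsto a$ and $x\mapsto x$. Let three critical points of local degree $3$ map to $a$, $b$ and $x$. The scheme is realizable, because $(1\ 2\ 3)(2\ 4\ 3)=(1\ 2\ 4)$.

Let $f$ be any realization. A multicurve for $f$ is a single curve, which bounds a disk containing $t$ and one of $a,b,x$. The components of the preimage of this disk are disks, and together they meet $P$ in $\{b,t\}$, $\{a,b\}$ or $\{b,x\}$ respectively. In no case is this pair the original pair or its complement. So no curve of a multicurve has a lift homotopic to itself. The orbifold of $f$ has signature $(3,3,3,3)$ and is hyperbolic, so $f$ is equivalent to a rational map by Thurston's theorem \cite{DH}.
\end{example}

\section{Thurston maps admitting different obstructions}
\label{sec:other}

Theorem \ref{thm:pin} also produces Levy cycles that are not degenerate. For bicritical schemes, where $Q$ consists of the two critical values and possibly other points, the construction below is due to Saenz and Samji \cite{SS}.

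\begin{theorem}
\label{thm:flip}
Let $S$ be a realizable mapping scheme of degree $d$. Suppose that $Q\subset P\setminus C$ satisfies $w(Q)\ge d$, that $\alpha$ maps $Q$ injectively into $P\setminus Q$, and that $\sum_{\alpha(z)=y}\nu(z)<d$ for all $y\in P\setminus(Q\cup\alpha(Q))$. Then $S$ is realized by a Thurston map with a Levy cycle consisting of one curve, which separates $Q$ from $P\setminus Q$.
\end{theorem}

\begin{proof}
The set $P\setminus Q$ has weight at most $d-2$, and $\lambda_y$ has a part $1$ for each of its points $y$. By Theorem \ref{thm:pin}, we get a cover $F$, a disk $D$ with $D\cap P=P\setminus Q$, and a component $D'$ of $F^{-1}(D)$ that maps homeomorphically. Choose a marking that sends each $z\in Q$ to the point of $D'$ over $\alpha(z)$. Over each remaining point of $P\setminus Q$ there is a non-critical preimage that the marking does not need. So we can arrange that $D'\cap j(P)=j(Q)$.

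Choose $\phi$ to map the closure of $S^2\setminus D$ onto $D'$. Then $F\circ\phi$ maps $\partial D$ homeomorphically onto itself. Since $w(Q)\ge d$, we have $\#(P\setminus Q)\ge\#Q\ge2$, so $\partial D$ is a Levy cycle.
\end{proof}

\begin{corollary}
Let $S$ be a realizable mapping scheme of degree $d$ in which every critical point is periodic. If the critical values that are not critical points have total weight at least $d$, then $S$ has an obstructed realization.
\end{corollary}

\begin{proof}
Here $Z=P$ and $\alpha$ is a bijection. Let $Q=\alpha(C)\setminus C$. Since $Q$ misses $C$, the set $\alpha(Q)$ contains no critical value, and so misses $Q$. Each $y\notin Q$ has weight at most $d-2$, so its unique preimage in $Z$ has $\nu\le d-1$. Apply Theorem \ref{thm:flip}.
\end{proof}

This bound is sharp as well. For a unicritical polynomial whose finite critical point has period at least two, the weight in question is $d-1$, and the Berstein--Levy Theorem shows that its scheme has no obstructed realization.

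\section{Open problems}
\label{sec:open}

Example \ref{ex:two} shows that two non-attractor periods do not force an obstructed realization. Theorem \ref{thm:main} shows that four do, and that three do unless all are fixed points. In that remaining case, Theorem \ref{thm:light} applies unless every two of the three fixed points have total weight at least $d-1$.

\begin{open}
Does every realizable scheme with three non-attractor fixed points and $\#P\ge4$ have an obstructed realization?
\end{open}

Above the bound $d-2$, the existence of a degenerate Levy cycle includes the Hurwitz existence problem for covers of the sphere by the sphere. To see this, take any datum $\kappa_1,\dots,\kappa_q$ of degree $d-1\ge2$, padded with trivial partitions so that $q$ is prime. Form a scheme of degree $d$ whose post-critical set consists of two fixed critical points of local degree $2$ and a non-attractor period $y_1,\dots,y_q$, where $\lambda_{y_i}$ is $\kappa_i$ with one more part $1$.

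The period is the only cyclic system. So a degenerate Levy cycle occurs exactly when there is a constellation $(g_1,\dots,g_q,\tau,\tau')$ for the scheme in which all the $g_i$ fix the point $d$. In such a constellation $\tau\tau'$ fixes $d$, and one of $\tau,\tau'$ moves $d$. Hence $\tau=\tau'$, and the $g_i$ realize the original datum on the other $d-1$ points. Conversely, from a realization of that datum we get such a constellation by taking $\tau=\tau'=(1\ d)$.

For instance, the non-realizable datum $(2,2),(2,2),(3,1)$ gives a scheme of degree $5$ that never has a degenerate Levy cycle. This scheme is realizable by Theorem \ref{thm:thom}, since its datum divides into two families of weight $4$.

For schemes with a critical point of full degree the Hurwitz problem disappears, and Corollary \ref{cor:total} accounts for all degenerate Levy cycles. Other obstructions remain, such as those of Section \ref{sec:other}.

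\begin{open}
Which mapping schemes with a critical point of local degree $d$ have an obstructed realization? An answer would unify the classifications in \cite{FKKPS} and \cite{SS}.
\end{open}

\end{document}
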